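# The Sinha–Walter duality theorem from one contracting homotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinha and Walter proved that their graph-theoretic functors between commutative algebras and Lie coalgebras are dual, through the configuration pairing, to Quillen's adjoint functors. We give a short self-contained proof. Cutting edges of forests is a differential, and adding the edge $\{1,2\}$ is a contracting homotopy for it. The transpose of the resulting exact sequence says that the dual of the space of graphs is a free Lie algebra. No normal form for graphs or brackets is needed, and the pairing is never checked against a relation.

## 1. Introduction

The main theorem of Sinha and Walter [SW, §4.5] is Theorem A below. Its substance is Theorem B: labelled graphs, modulo arrow reversal and the Arnold relation, are dual to the free Lie algebra through an explicit pairing.

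### Previous proofs

Quillen [Q] constructed the adjoint functors $\mathcal L$ and $\mathcal C$. Schlessinger and Stasheff [SS] showed that the Harrison complex is a Lie coalgebra dual to $\mathcal L$. Neither work involves graphs or the configuration pairing.

Perfectness of the multilinear pairing is due to Tourtchine [T] and, in the odd case, to Melançon and Reutenauer [MR]. The simplest complete proof of Theorem A that I know combines Sinha's proof of perfectness [S, §1] with [SW, §§3–4]. It has these steps.

1. A case analysis shows that the pairing kills the Jacobi relation.
2. A second case analysis shows that it kills the Arnold relation.
3. A rewriting procedure reduces brackets to "tall" ones.
4. A second rewriting procedure reduces graphs to "long" ones.
5. The pairing is computed on these spanning sets, and perfectness is transferred to coinvariants.
6. A calculation shows that the graph relations form a coideal.
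7. The bracket is shown to be dual to the cobracket.
8. Edge contraction is shown to preserve the graph relations.
9. The differentials are compared on generators, and the adjunction is obtained from twisting functions.

Walter [W] later constructed the pairing algebraically. He starts from the Poincaré–Birkhoff–Witt embedding and passes through associative, pre-Lie and graph algebras.

### What is new

The theorem is not new; the contribution is the proof. Steps 1–6 are replaced by one exact sequence (Lemma 1), whose exactness is the identity
$$\partial(\omega_{12}x)+\omega_{12}\,\partial x=x.$$
The three properties of this sequence give the three facts needed.

- Its maps are well defined, so the cobracket respects the graph relations.
- It is a complex, so the dual bracket satisfies the Jacobi identity.
- It is exact, so the dual Lie algebra is free.

Step 8 becomes automatic. Steps 7 and 9 are kept in short form, and their ideas are those of [SW]. The same sequence also proves that $\mathcal A\mathcal E(A)\to A$ is a quasi-isomorphism (§6), for which [SW] rely on Quillen's theorem.

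The ingredients are classical. The algebra in Lemma 1 is Arnold's [A], and its acyclic derivation comes from Orlik and Solomon [OS]. Comparing orientations by a determinant is standard for graph complexes [CV]. The induction in §4 is the usual proof that a positively graded Lie algebra with $H_2=0$ is free. Viewing the pairing as a homomorphism out of the free Lie algebra follows [W].

The link between Arnold's algebra and Lie algebra homology is also well known, through work of Cohen [C] and Getzler [G]; see the survey [K]. Here we use exactness to *derive* the identification with the free Lie algebra. I have not found this proof of the theorem in the literature.

Beyond linear algebra, we assume only that Quillen's formulas for $\mathcal L$ and $\mathcal C$ define a differential graded Lie algebra and coalgebra.

## 2. Definitions and statements

The definitions and hypotheses are those of [SW].

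### Conventions

The ground field $\mathbb F$ has characteristic zero. Vector spaces are graded and, until §6, finite-dimensional in each degree. We write $X^*$ for the degreewise dual.

Permutations act on tensors with Koszul signs, and $\tau$ is the flip of two factors. For an odd operator $d$ we have $(1\otimes d)(x\otimes y)=(-1)^{|x|}x\otimes dy$. The shift $s$ raises degrees by one and anticommutes with differentials. Pairings and transposes carry no signs:
$$\langle x\otimes x',y\otimes y'\rangle=\langle x,y\rangle\langle x',y'\rangle,\qquad \langle s^{\pm1}x,s^{\pm1}y\rangle=\langle x,y\rangle .$$

The graded symmetric and exterior powers $S^pX$ and $\Lambda^pX$ are quotients of $X^{\otimes p}$. They are paired with those of $X^*$ by first applying $\sum_\sigma\sigma$, respectively $N_p=\sum_\sigma\operatorname{sgn}(\sigma)\sigma$, to one argument. These pairings are perfect in characteristic zero. The free graded Lie algebra on $V$ is $\mathbb L(V)$.

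We use four categories:

- DGCA: commutative cochain algebras $A=\mathbb F\oplus\bar A$, with $\bar A$ in degrees $\ge2$;
- DGCC: cocommutative chain coalgebras $C=\mathbb F\oplus\bar C$, with $\bar C$ in degrees $\ge2$;
- DGLA: chain Lie algebras $L$ in degrees $\ge1$;
- DGLC: cochain Lie coalgebras $E$ in degrees $\ge1$.

Linear duality is an anti-equivalence between the first two, and between the last two.

### Graphs

A *graph* is a finite nonempty tree with oriented edges. Let $\mathrm{Gr}(n)$ have as basis the graphs on $\{1,\dots,n\}$. The space of graphs with vertices labelled by $W$ is
$$\mathbb G(W)=\bigoplus_{n\ge1}\bigl(\mathrm{Gr}(n)\otimes W^{\otimes n}\bigr)_{\Sigma_n}.$$
The number of vertices of a graph, or of letters in a bracket, is its *weight*. A subscript $n$ denotes the part of total weight $n$.

Let $\mathbb E(W)$ be the quotient of $\mathbb G(W)$ by
$$(i\to j)+(j\to i)=0,\tag{R}$$
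$$(i\to j\to k)+(j\to k\to i)+(k\to i\to j)=0.\tag{A}$$
In each relation, the labels and all edges not shown are the same in every term.

Deleting an edge $e$ from a labelled graph $g$ leaves a source side $g'_e$ and a target side $g''_e$. The cobracket on $\mathbb G(W)$ is
$$\delta g=(1-\tau)\sum_e g'_e\otimes g''_e ,$$
where each term includes the Koszul sign for separating the labels.

### The configuration pairing

Let $G$ be a graph on $\{1,\dots,n\}$ and let $T$ be a full bracketing of the word $12\cdots n$. Send each edge of $G$ to the innermost bracket containing both its ends. If this is a bijection from edges to brackets, put
$$\langle G,T\rangle=(-1)^{\#\{\text{edges } i\to j\text{ with } i>j\}}.$$
Otherwise put $\langle G,T\rangle=0$.

Let $V=W^*$. For $v\in V^{\otimes n}$, let $T(v)$ be the corresponding formal bracket expression. For $g=[G\otimes w]\in\mathbb G(W)_n$, define
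$$\langle g,T(v)\rangle=\sum_{\sigma\in\Sigma_n}\langle\sigma G,T\rangle\,\langle\sigma w,v\rangle .\tag{1}$$
Different weights pair to zero.

### The four functors

Write $\sum c'\otimes c''$ for the reduced coproduct of $c\in\bar C$, and $\sum\gamma'\otimes\gamma''$ for the cobracket of $\gamma\in E$. Each differential below is the sum of the *internal* differential, induced by that of the input, and a second term.

- $\mathcal L(C)=\mathbb L(s^{-1}\bar C)$. The second term is the derivation
$$s^{-1}c\mapsto\tfrac12\sum(-1)^{|c'|}[s^{-1}c',s^{-1}c''].$$

- $\mathcal A(E)$ is the algebra $S(sE)$. The second term is the derivation
$$s\gamma\mapsto\tfrac12\sum(-1)^{|\gamma'|}s\gamma'\cdot s\gamma''.$$

- $\mathcal C(L)$ is $S(sL)$ with the unshuffle coproduct. The second term is the coderivation which applies
$$\nu(sx\otimes sy)=(-1)^{|x|}s[x,y]$$
to each unordered pair of factors, after moving that pair to the front.

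- $\mathcal E(A)=\mathbb E(s^{-1}\bar A)$, with cobracket $\delta$. The second term is the sum $\sum_e\mu_e$ over all edges. To compute $\mu_e$, number the vertices so that $e=(1\to2)$, contract $e$ to a new first vertex, and apply
$$\mu(s^{-1}a\otimes s^{-1}b)=(-1)^{|a|}s^{-1}(ab)$$
to the first two labels.

Commutativity of $A$ and antisymmetry in $L$ give
$$\mu\tau=-\mu,\qquad \nu\tau=\nu.\tag{2}$$
We do not assume that the operations on $\mathcal E(A)$ respect (R) and (A).

**Theorem A** (Sinha–Walter). *These formulas define functors $\mathcal E:\mathrm{DGCA}\to\mathrm{DGLC}$ and $\mathcal A:\mathrm{DGLC}\to\mathrm{DGCA}$, and*
$$\begin{array}{ccc}
\mathrm{DGCC}&\underset{\mathcal C}{\overset{\mathcal L}{\rightleftarrows}}&\mathrm{DGLA}\\[2pt]
{\scriptstyle *}\updownarrow&&\updownarrow{\scriptstyle *}\\[2pt]
\mathrm{DGCA}&\underset{\mathcal A}{\overset{\mathcal E}{\rightleftarrows}}&\mathrm{DGLC}
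\end{array}$$
*is a duality of adjoint pairs. Precisely:*

*(a) The configuration pairing gives natural isomorphisms $\mathcal E(C^*)\cong\mathcal L(C)^*$ and $\mathcal L(A^*)\cong\mathcal E(A)^*$.*

*(b) The pairing of symmetric powers gives natural isomorphisms $\mathcal A(L^*)\cong\mathcal C(L)^*$ and $\mathcal C(E^*)\cong\mathcal A(E)^*$.*

*(c) There are adjunctions $\mathcal L\dashv\mathcal C$ and $\mathcal A\dashv\mathcal E$, and transposition carries each to the other.*

**Theorem B.** *Let $W$ lie in positive degrees and let $V=W^*$. Then $\delta$ descends to $\mathbb E(W)$, and (1) induces an isomorphism of Lie coalgebras $\mathbb E(W)\cong\mathbb L(V)^*$.*

## 3. Cutting edges is exact

There are no labels in this section, and hence no Koszul signs.

Let $K_n^p$ be spanned by the symbols $G_1\wedge\dots\wedge G_p$, where the $G_m$ are graphs whose vertex sets partition $\{1,\dots,n\}$. The symbol is alternating in its factors, and (R) and (A) are imposed in each factor. Define
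$$\kappa(G_1\wedge\dots\wedge G_p)=\sum_{m=1}^p(-1)^{m-1}\sum_{e\in G_m}G_1\wedge\dots\wedge (G_m)'_e\wedge(G_m)''_e\wedge\dots\wedge G_p .$$

**Lemma 1.** *The map $\kappa$ is well defined, and for $n\ge2$ the sequence*
$$0\to K_n^1\xrightarrow{\kappa}K_n^2\xrightarrow{\kappa}\cdots\xrightarrow{\kappa}K_n^n\to0$$
*is exact.*

**Proof.** *Step 1: an exact complex.* Take the exterior algebra on generators $\omega_{ij}=\omega_{ji}$, for distinct $i,j\in\{1,\dots,n\}$. Let $\partial$ be the odd derivation with $\partial\omega_{ij}=1$, so that $\partial^2=0$. Let $O_n$ be the quotient by the ideal generated by the elements
$$\rho_{ijk}=\partial(\omega_{ij}\omega_{jk}\omega_{ki})=\omega_{ij}\omega_{jk}+\omega_{jk}\omega_{ki}+\omega_{ki}\omega_{ij}.$$
Since $\partial\rho_{ijk}=0$, the derivation descends to $O_n$. The Leibniz rule gives
$$\partial(\omega_{12}x)+\omega_{12}\,\partial x=x,$$
so $(O_n,\partial)$ is exact. It remains to identify it with $(K_n,\kappa)$.

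*Step 2: only forests survive.* Regard a monomial as a collection of edges on $\{1,\dots,n\}$. A monomial containing a cycle vanishes in $O_n$, by induction on the length of the cycle. A cycle of length two is a repeated generator. In a longer cycle with consecutive vertices $i,j,k$, the relation $\rho_{ijk}=0$ makes $\omega_{ij}\omega_{jk}$ a multiple of $\omega_{ki}$, which produces a shorter cycle.

For a monomial $x$, the three terms of $\rho_{ijk}x$ have the same number of edges and the same connected components. So all three are forests or none is. Hence $O_n$ is the span of the forest monomials, modulo those $\rho_{ijk}x$ whose terms are forests.

*Step 3: signs.* Let $u_1,\dots,u_n$ be the standard basis of $\mathbb Z^n$. For an edge $e=(i\to j)$, put $u_e=u_i-u_j$ and $\omega_e=\omega_{ij}$. Given $F=G_1\wedge\dots\wedge G_p$, list its edges as $e_1,\dots,e_q$ and choose a vertex $r_m$ in each $G_m$. Put
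$$\Phi(F)=\det(u_{e_q},\dots,u_{e_1},u_{r_1},\dots,u_{r_p})\;\omega_{e_1}\cdots\omega_{e_q}.$$
These $q+p=n$ vectors generate $\mathbb Z^n$, so the determinant is $\pm1$. Changing $r_m$ adds a combination of edge vectors to $u_{r_m}$. Reordering the edges changes both factors by the same sign. Thus $\Phi(F)$ does not depend on the choices.

Reversing an edge or interchanging two components negates $\Phi(F)$. So, before (A) is imposed, $\Phi$ is an isomorphism onto the span of the forest monomials in the exterior algebra.

In each term of (A), take the two displayed edges, in order, as $e_1,e_2$, and make the same remaining choices. The three determinants agree, because $u_{i\to j}+u_{j\to k}+u_{k\to i}=0$. Thus the relations (A) correspond exactly to the relations $\pm\rho_{ijk}x$ of Step 2, and $\Phi$ is an isomorphism $\bigoplus_pK_n^p\cong O_n$.

Finally, cut the edge $e_l=(i\to j)$ of $G_m$, having chosen $r_m=j$. In the determinant, this deletes $u_{e_l}$ and inserts $u_i$ just before $u_j$. Replace that $u_i$ by $u_i-u_j=u_{e_l}$, and move it back to its old place, past $(m-1)+(l-1)$ vectors. Together with the sign $(-1)^{m-1}$ in $\kappa$, this leaves $(-1)^{l-1}$. That is the sign with which $\partial$ deletes $\omega_{e_l}$. Hence $\kappa=\Phi^{-1}\partial\Phi$. ∎

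## 4. Proof of Theorem B

Write $\mathbb E=\mathbb E(W)$ and $\mathbb L=\mathbb L(V)$.

**Adding labels.** By its definition, $\kappa$ commutes with renumbering the vertices. Apply to Lemma 1 the functor $(-\otimes W^{\otimes n})_{\Sigma_n}$, which is exact in characteristic zero.

This functor turns $K_n^p$ into $(\Lambda^p\mathbb E)_n$. Indeed, an ordered list of $p$ labelled graphs is an element of $\mathbb E^{\otimes p}$: number the vertices one component after another. Interchanging two components costs $-1$ times the Koszul sign, which is the defining relation of $\Lambda^p$. For $n\ge2$ we therefore get an exact sequence
$$0\to\mathbb E_n\xrightarrow{\kappa}(\Lambda^2\mathbb E)_n\xrightarrow{\kappa}(\Lambda^3\mathbb E)_n,\tag{3}$$
where
$$\kappa g=\sum_eg'_e\wedge g''_e,\qquad \kappa(g\wedge h)=\kappa g\wedge h-g\wedge\kappa h.$$
In particular, $\delta=N_2\kappa$ is well defined on $\mathbb E$.

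**The dual is a Lie algebra.** Give $M=\mathbb E^*$ the antisymmetric bracket transposed to $\delta$. The transpose of (3) is the exact sequence
$$(\Lambda^3M)_n\xrightarrow{J}(\Lambda^2M)_n\xrightarrow{B}M_n\to0\qquad(n\ge2),\tag{4}$$
where, with Koszul signs,
$$B(x\wedge y)=[x,y],\qquad J(x\wedge y\wedge z)=\sum_{\text{cyclic}}\pm[x,y]\wedge z.$$
To check the formula for $J$, write $N_3=(N_2\otimes1)Z$, where $Z$ is the sum of the three cyclic permutations. Then
$$\langle\kappa g\wedge h,\;x\wedge y\wedge z\rangle=\Bigl\langle g\otimes h,\ \sum_{\text{cyclic}}\pm[x,y]\otimes z\Bigr\rangle,$$
and the term $-g\wedge\kappa h=-(-1)^{|g||h|}\kappa h\wedge g$ antisymmetrizes this in $g$ and $h$.

The equation $BJ=0$ is the Jacobi identity. So $M$ is a Lie algebra, and the identification $V=M_1$ extends to a weight-preserving homomorphism $\phi:\mathbb L\to M$.

**It is free.** The maps $B$ and $J$ are also defined for $\mathbb L$, and they commute with $\phi$. Let $n\ge2$, and suppose $\phi$ is bijective in weights below $n$. Then $\Lambda^2\phi$ and $\Lambda^3\phi$ are bijective in weight $n$. Since $B$ is onto in (4), $\phi$ is onto in weight $n$.

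Now let $x\in\mathbb L_n$ satisfy $\phi x=0$. Write $x=B\xi$ with $\xi\in(\Lambda^2\mathbb L)_n$. By (4), $(\Lambda^2\phi)\xi$ lies in the image of $J$. By the two bijections, $\xi=J\eta$ for some $\eta\in(\Lambda^3\mathbb L)_n$. Then $x=BJ\eta=0$ by the Jacobi identity in $\mathbb L$. So $\phi$ is an isomorphism, by induction.

**The isomorphism is the configuration pairing.** We claim that $\phi(T(v))(g)$ is given by (1). This holds in weight one, and $\phi$ is a homomorphism. So it suffices to show that (1) satisfies
$$\langle g,[x,y]\rangle=\langle\delta g,x\otimes y\rangle\tag{5}$$
for formal bracket expressions $x,y$ and $g\in\mathbb G(W)$.

Let $T=[T_1,T_2]$, and let $I_1,I_2$ be the sets of positions in $T_1,T_2$. The edges of $\sigma G$ sent to the outermost bracket are those joining $I_1$ to $I_2$. So $\langle\sigma G,T\rangle=0$ unless there is exactly one such edge $e$. In that case $I_1$ and $I_2$ are the two sides of $e$. The value $\langle\sigma G,T\rangle$ is then the product of the pairings of these sides with $T_1$ and $T_2$, negated if $e$ points from $I_2$ to $I_1$.

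Choosing such a $\sigma$ amounts to choosing an edge of $G$, the side that comes first, and a numbering of each side. Its Koszul sign is the sign for separating the sides times the signs of the two numberings. Summing over the first two choices gives $\delta g$. Summing over the numberings gives (1) for $x$ and for $y$. This proves (5).

Thus (1) equals $\phi(T(v))(g)$. It therefore descends to $\mathbb E\times\mathbb L$, is perfect there, and makes $\delta$ the transpose of the bracket. ∎

## 5. Proof of Theorem A

**Lemma 2.** *Let a space $X$ with coproduct $\delta$ be paired with a space $Y$ with a product, so that $\langle x,yz\rangle=\langle\delta x,y\otimes z\rangle$. Let $D$ be an odd coderivation of $X$ and $d$ an odd derivation of $Y$. If*
$$\langle Dx,y\rangle=\langle x,dy\rangle\quad\text{for all }x$$
*holds for $y$ in a homogeneous generating set of $Y$, then it holds for all $y$.*

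**Proof.** If it holds for $y$ and $z$, then
$$\begin{aligned}\langle Dx,yz\rangle&=\langle(D\otimes1+1\otimes D)\delta x,\;y\otimes z\rangle\\&=\langle\delta x,\;dy\otimes z+(-1)^{|y|}y\otimes dz\rangle=\langle x,d(yz)\rangle.\qquad∎\end{aligned}$$

Every object is canonically its own double dual, so we may take $A=C^*$ and $E=L^*$ throughout. In each of (a) and (b), the second isomorphism is the transpose of the first. Naturality is clear from the formulas for the pairings.

### Part (a)

Put $W=s^{-1}\bar A$ and $V=s^{-1}\bar C$. Let $d$ be the differential of $\mathcal L(C)$. Let $D$ be the internal differential plus $\sum_e\mu_e$, acting on $\mathbb G(W)$ before any relations are imposed.

The operator $D$ is a coderivation. For the internal part, this holds because cutting only permutes labels. For the contraction part, the terms of both $\delta Dg$ and $(D\otimes1+1\otimes D)\delta g$ are indexed by pairs of distinct edges: $e$ is contracted and $f$ is cut. Let $g_1$ be the side of $f$ containing $e$, and $g_2$ the other side. Number the vertices so that $e=(1\to2)$ and $g_1$ comes first. Both terms are then
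$$\pm(1-\tau)(\mu_eg_1\otimes g_2),$$
with sign $+$ exactly when $f$ leaves $g_1$.

Next we check that $\langle Dg,v\rangle=\langle g,dv\rangle$ for $v\in V$. For $g$ of weight one, this is the duality of the internal differentials. In weights above two, both sides vanish. In weight two, let $g=[(1\to2)\otimes w]$. The quadratic part of $dv$ is the bracket applied to $\frac12\mu^*v$, so (5) and (2) give
$$\langle g,dv\rangle=\tfrac12\langle(1-\tau)w,\mu^*v\rangle=\langle\mu w,v\rangle=\langle Dg,v\rangle .$$

By Lemma 2, $\langle Dg,x\rangle=\langle g,dx\rangle$ for all $x\in\mathbb L(V)$. Hence $D$ preserves the annihilator of $\mathbb L(V)$ in $\mathbb G(W)$. By Theorem B, this annihilator is the span of (R) and (A). So $D$ descends to $\mathbb E(W)\cong\mathbb L(V)^*$, where it equals $d^*$ and therefore squares to zero. Thus $\mathcal E(A)$ is well defined and is isomorphic to $\mathcal L(C)^*$ in DGLC.

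### Part (b)

The pairing of $S(sE)$ with $S(sL)$ is perfect, and it makes multiplication dual to the unshuffle coproduct. Let $d$ and $D$ be the operators on $\mathcal A(E)$ and $\mathcal C(L)$. By Lemma 2, it suffices to compare $\langle dy,z\rangle$ with $\langle y,Dz\rangle$ for $y=1$ and $y=s\gamma$.

For $y=1$, both vanish. For $y=s\gamma$, both vanish on $S^p(sL)$ unless $p$ is $1$ or $2$. The case $p=1$ is the duality of the internal differentials. For $p=2$, let $z$ be the class of $\tilde z\in sL\otimes sL$. The quadratic part of $d(s\gamma)$ is the product applied to $\frac12\nu^*s\gamma$, so (2) gives
$$\langle d(s\gamma),z\rangle=\tfrac12\langle\nu^*s\gamma,(1+\tau)\tilde z\rangle=\langle s\gamma,\nu\tilde z\rangle=\langle s\gamma,Dz\rangle .$$
So $d=D^*$. In particular $d^2=0$, and $\mathcal A(E)\cong\mathcal C(L)^*$ in DGCA.

### Part (c)

Both $\mathcal A(E)$ and $\mathcal L(C)$ are free when differentials are forgotten. A homomorphism out of either commutes with the differentials if and only if it does so on generators.

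A morphism $\mathcal A(E)\to A$ is therefore given by $s\gamma\mapsto t\gamma$, where $t:E\to\bar A$ has degree $1$ and
$$(dt+td)\gamma=\tfrac12\sum(-1)^{|\gamma'|}\,t\gamma'\cdot t\gamma''.\tag{6}$$
Likewise, a morphism $\mathcal L(C)\to L$ is given by $s^{-1}c\mapsto-uc$, where $u:\bar C\to L$ has degree $-1$ and
$$(du+ud)c=\tfrac12\sum(-1)^{|uc'|}\,[uc',uc''].\tag{7}$$

Put $t=u^*$. Pair (6) with $c$ and (7) with $\gamma$. The left sides agree, and both right sides become
$$\tfrac12\sum(-1)^{|\gamma'|}\langle\gamma',uc'\rangle\langle\gamma'',uc''\rangle .$$
So (6) and (7) are equivalent. This gives the middle one of the natural bijections
$$\operatorname{Hom}(E,\mathcal EA)\cong\operatorname{Hom}(\mathcal LC,L)\cong\operatorname{Hom}(\mathcal AE,A)\cong\operatorname{Hom}(C,\mathcal CL).$$
The outer two are transposition, by (a) and (b).

Comparing the first set with the third gives $\mathcal A\dashv\mathcal E$. Comparing the second with the fourth gives $\mathcal L\dashv\mathcal C$. By construction, transposition carries one adjunction to the other. This completes the proof of Theorem A. ∎

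## 6. Two supplements

**Dropping finite type.** Sinha and Walter remark that the pairing statements do not need finite type. The proof above covers this too. Suppose that $A$ and $C$, or $E$ and $L$, are paired nondegenerately and compatibly with their structure maps.

Any finite sets of vectors on the two sides lie in finite-dimensional graded subspaces that are perfectly paired. To obtain them, repeatedly adjoin a homogeneous vector that detects an element of a kernel of the restricted pairing. Each step lowers the sum of the dimensions of the two kernels.

Every element and every relation involves only finitely many labels. So the induced pairings are well defined and nondegenerate, by the finite case. The comparisons of differentials in (a) and (b) use no finiteness.

**The bar–cobar resolution.** Theorem A used only the first three terms of the sequence in Lemma 1. The whole sequence gives the following dual form of a theorem of Quillen [Q].

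**Corollary.** *For $A$ in DGCA, the counit $\mathcal A\mathcal E(A)\to A$ is a quasi-isomorphism.*

**Proof.** Let $F_n\subset\mathcal A\mathcal E(A)$ be the subcomplex spanned by products of graphs with at most $n$ vertices in total. The counit sends $ss^{-1}a$ to $-a$, so it maps $F_1$ isomorphically onto $A$.

Edge contraction vanishes on $F_n/F_{n-1}$. The map
$$sg_1\cdots sg_p\mapsto(-1)^{\sum_m(p-m)|g_m|}\,g_1\wedge\dots\wedge g_p$$
identifies this quotient with $\bigoplus_{p=1}^n(\Lambda^p\mathbb E(s^{-1}\bar A))_n$. It carries the cobracket part of the differential to $\kappa$.

For $n\ge2$, Lemma 1 thus shows that $F_n/F_{n-1}$ is the total complex of a double complex with finitely many columns and exact rows. It is therefore acyclic. The filtration is exhaustive, so $F_1\hookrightarrow\mathcal A\mathcal E(A)$ is a quasi-isomorphism, and hence so is the counit. ∎
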